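\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\title[Pencils of hypersurfaces, Griffiths heights and residues]{Pencils of projective hypersurfaces,\\ Griffiths heights and residues}
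\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mordant has shown that, for a pencil of projective hypersurfaces with smooth total space and non-degenerate critical points, the stable Griffiths height of the middle-dimensional cohomology is an explicit multiple of the height defined by geometric invariant theory (GIT). We give a short proof of this theorem in its full generality. Two $L^2$ estimates on an explicit residue form, one period computation and a comparison of degrees identify half of the extended Hodge bundles with graded pieces of the Jacobian algebra of the pencil. The height is then read off a Koszul complex. The proof needs no blow-up, and uses neither Steenbrink's theory nor the Grothendieck--Riemann--Roch theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Kato \cite{Kat14} has extended the Faltings height of abelian varieties to pure motives over number fields. His height is expected to have finiteness properties of Northcott type (see also \cite{Kos15}). Over the function field of a complex curve, its analogue is the degree of a line bundle attached to a variation of Hodge structures by Griffiths \cite{Gri70} and Peters \cite{Pet84}.

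For projective hypersurfaces, Mordant \cite{Mor25} has tested this expectation by comparing the stable Griffiths height $\hgt_{GK,stab}$ with the height $\hgt_{GIT}$ given by the polarization of the GIT moduli space. Both heights are recalled in Sections \ref{sec:GK} and \ref{sec:GIT}. The purpose of this paper is to give a simpler proof of his main comparison theorem.

\subsection{}\label{setting}
Let $C$ be a connected smooth projective complex curve with generic point $\eta$. Let $E$ be a vector bundle of rank $N+1$ on $C$, and
$$\pi : \PP(E) := \Proj_C S^\bullet E^\vee \lra C$$
its projective bundle. Let $H \subset \PP(E)$ be a hypersurface, flat over $C$, with fibers of degree $d$.

\begin{theorem}[{Mordant, \cite[Theorem 1.1]{Mor25}}]\label{main}
Suppose that $N \geq 2$ and $d \geq 3$, that $H$ is smooth, and that every critical point of $\pi_{|H}$ is non-degenerate. Then:
\begin{equation}\label{eq main}
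\hgt_{GK,stab}\big(\HH^{N-1}(H_\eta/C_\eta)\big) = F_{stab}(d,N)\, \hgt_{GIT}(H_\eta),
\end{equation}
where:
$$F_{stab}(d,N) := \frac{N+1}{24d^2} \times
\begin{cases}
(d-1)^N (d^2N - d^2 - 2dN - 2) + 2(d^2-1) & \text{if $N$ is odd,}\\
(d-1)^N (d^2N + 2d^2 - 2dN - 2) - 2(d^2-1) & \text{if $N$ is even.}
\end{cases}$$
\end{theorem}

These hypotheses remain in force throughout. We put $n := N-1$. We denote by $\Sigma$ the finite set of critical points of $\pi_{|H}$, and by $\Delta$ its image in $C$. The points of $\Sigma$ are the singular points of the fibers. They are nodes, that is, ordinary double points, and a fiber may contain any number of them.

The hypersurface $H$ has an equation $f \in H^0(C, S^dE^\vee \otimes M)$ for some line bundle $M$ on $C$. Both heights will be expressed in terms of the rational number:
$$h := \deg M - \frac{d}{N+1} \deg E,$$
which is denoted by $\hgt_{int}(H/C)$ in \cite{Mor22, Mor25}.

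\subsection{}
The proof in \cite{Mor25} has two parts. The harder one, which says that the left-hand side of \eqref{eq main} is $F_{stab}(d,N)\,h$, is a main result of the memoir \cite{Mor22}. There one blows up $\Sigma$, describes the extended Hodge bundles by Steenbrink's theory, applies the Grothendieck--Riemann--Roch theorem to the sheaves of logarithmic forms, and computes the resulting characteristic classes. The elementary exponents of a nodal degeneration, determined in \cite{EFM21}, are also needed.

The other part is the equality $\hgt_{GIT}(H_\eta) = h$. It rests on the semistability of nodal hypersurfaces, proved in \cite{Mor24}; further semistability criteria are due to He \cite{He25} and Park \cite{Par25}.

More recently Park \cite{Par26} has shown, for $(N,d) \neq (3,3)$, that \eqref{eq main} holds with $\leq$ for every smooth $H_\eta$. He has also determined the case of equality and obtained a bound in the opposite direction. His work quotes Theorem \ref{main} from \cite{Mor25}, and uses mixed Hodge modules and compactifications of period images.

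\subsection{}
The present proof starts from the Jacobian algebra of $f$ over the whole curve $C$. For $0 \leq q \leq n$, a graded piece $\cJ_q$ of this algebra, suitably twisted, coincides outside $\Delta$ with the primitive Hodge bundle of type $(n-q,q)$. Every term of its Koszul resolution has for slope a multiple of $h$, which explains the proportionality in \eqref{eq main}.

By duality, only the indices $q < n/2$ matter. For these we show that $\cJ_q$, pulled back to a covering with unipotent local monodromy, is the extended Hodge bundle $\cG_q$ (Theorem \ref{th Hodge}). We do not compute any limit Hodge structure, and we only need \emph{upper} bounds on Hodge norms. These are easy to get, since any representative of a cohomology class provides one. They yield lower bounds for $\deg \cG_q$ and $\deg \cG_{n-q}$ whose sum is non-negative. As these two bundles are dual, both bounds are attained.

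Apart from the facts that enter the definitions of the heights, and from textbook material on harmonic forms, residues and complete intersections, we use three classical results: the Hilbert--Mumford criterion, Griffiths' description of the cohomology of a \emph{smooth} hypersurface, and Schmid's logarithmic bound on the norm of flat sections. Each is stated where it is used. No theorem of \cite{Mor22, Mor24, Mor25} is used.

\subsection{}
Several ingredients have antecedents. Theorem \ref{th Hodge} is a counterpart in families of a theorem of Dimca, Saito and Wotzlaw \cite[Theorem 2.2]{DSW09}. In the same range of indices, they describe the Hodge filtration on the cohomology of the complement of a single nodal hypersurface by its Jacobian ring, using Hodge modules. The absence of torsion in $\cJ_q$, proved directly below, also follows from known bounds on the syzygies of nodal hypersurfaces (\cite{DS12}, \cite{Dim13}, \cite[Theorem 9]{DS14}). The reduction to half of the Hodge bundles is standard; see for instance \cite[2.1]{Par26}.

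The residue form of Section \ref{sec:res} comes from the reduction of poles of Leray \cite{Ler59} and Griffiths \cite{Gri69}, and its component of type $(n-q,q)$ is a Dolbeault version of the \v{C}ech cocycle of Carlson and Griffiths \cite{CG80}. The period along a vanishing cycle is a classical computation (see \cite{AGV88}). In Proposition \ref{ss}, the way a singular point is found is a special case of an argument of Benoist \cite[Lemma 3.2]{Ben14} used in \cite{Mor24}, and Hessians are also exploited in \cite{He25}. Proposition \ref{GIT} is the easy case of a comparison in \cite[Section 3]{Mor25} that goes back to Bost \cite{Bos94} and Zhang \cite{Zha96}.

\subsection{}
Section \ref{sec:GK} recalls the stable Griffiths height and a criterion for extending sections. Section \ref{sec:GIT} computes the GIT height. Section \ref{sec:comp} proves Theorem \ref{main}, granting a local statement on residues (Proposition \ref{local}), which is then established in Section \ref{sec:res}.

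\section{The stable Griffiths height and the extended Hodge bundles}\label{sec:GK}

\subsection{Definition and duality}
Choose a finite morphism $\sigma : C' \to C$ of connected smooth projective curves such that the pull-back of the local system $(H^n(H_x, \mathbb{Q}))_{x \in C \smallsetminus \Delta}$ has unipotent local monodromy. The associated flat bundle has a canonical Deligne extension $\cV$ over $C'$, and the Hodge filtration extends to a filtration $\cF^\bullet$ of $\cV$ by subbundles \cite[(4.13)]{Sch73}. Put:
$$\cG_q := \cF^{n-q}/\cF^{n-q+1} \qquad (0 \leq q \leq n).$$
The stable Griffiths height is by definition $(\deg \sigma)^{-1} \sum_q (n-q) \deg \cG_q$. The non-primitive part of the cohomology is a constant direct summand and does not contribute. \emph{From now on $\cV$, $\cF^\bullet$ and $\cG_q$ refer to primitive cohomology.}

Let $u$ be a coordinate centered at a point of $\sigma^{-1}(\Delta)$, let $T$ be the local monodromy, and let $(v_k)$ be a basis of multivalued flat sections. Then $\cV$ has the local frame:
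\begin{equation}\label{frame}
\exp\Big(-\frac{\log u}{2\pi i} \log T\Big)\, v_k .
\end{equation}
The cup product has a constant matrix in this frame, so it defines a perfect pairing on $\cV$. The annihilator of $\cF^p$ is $\cF^{n+1-p}$, because this holds generically. Hence:
\begin{equation}\label{dual}
\cG_{n-q} \simeq \cG_q^\vee,
\end{equation}
and therefore:
\begin{equation}\label{half}
\hgt_{GK,stab}\big(\HH^{n}(H_\eta/C_\eta)\big) = \frac{1}{\deg \sigma} \sum_{0 \leq q < n/2} (n-2q) \deg \cG_q .
\end{equation}

\subsection{Hodge norms and extension of sections}\label{norms}
Equip a smooth fiber with a Fubini--Study metric. Up to a constant factor, the Hodge norm of a primitive class of degree $n$ is the $L^2$ norm of its harmonic representative. We give $\cG_q$ the quotient norm. Harmonic projection is orthogonal, preserves types, and kills $\dbar$-exact forms. So if a closed form $\rho$ represents a primitive class $\omega$, then:
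\begin{enumerate}[(i)]
\item the norm of $\omega$ is at most $\Vert \rho \Vert_{L^2}$;
\item when $\omega$ lies in $\cF^{n-q}$, the norm of its image in $\cG_q$ is at most $\Vert \rho^{n-q,q} - \dbar \gamma \Vert_{L^2}$, for every smooth form $\gamma$.
\end{enumerate}

\begin{proposition}\label{extension}
A holomorphic section of $\cV$, or of $\cG_q$, over a punctured disk $0 < |u| < \epsilon$ extends holomorphically to $u = 0$ if its norm is bounded by a power of $\log(1/|u|)$ as $u \to 0$.
\end{proposition}

\begin{proof}
Schmid's theorem \cite[(6.6)]{Sch73} asserts in particular that, on angular sectors, the Hodge norm of a flat section is bounded by a power of $\log(1/|u|)$. The same then holds for the frame \eqref{frame}, hence for all sections of $\cV$ and of $\cG_{n-q}$ that are holomorphic at $0$. The pairing of the given section with one of these is a holomorphic function of logarithmic growth, so its singularity is removable. Since the pairings are perfect, the section extends.
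\end{proof}

\section{The GIT height of a pencil with nodal fibers}\label{sec:GIT}

\subsection{Semistability of nodal hypersurfaces}
By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK94}, a form $g$ fails to be semistable under $SL_{N+1}$ exactly when there are linear coordinates $x_0, \dots, x_N$, and integer weights $w_0 \leq \dots \leq w_N$ of sum zero, for which every monomial of $g$ has positive weight. We write $\partial_i := \partial/\partial x_i$.

\begin{proposition}\label{ss}
If $N \geq 2$ and $d \geq 3$, a hypersurface $(g=0)$ of degree $d$ in $\PP^N_\C$ with at worst nodes is semistable.
\end{proposition}

\begin{proof}
Suppose that coordinates and weights as above exist. Let $\Lambda_k \simeq \PP^k$ be the subspace $x_{k+1} = \dots = x_N = 0$. The variables that survive on $\Lambda_k$ have weight at most $w_k$, so:
\begin{align}
\partial_i g_{|\Lambda_k} \neq 0 \ &\Longrightarrow \ w_i + (d-1) w_k > 0, \label{w1}\\
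\partial_i \partial_j g_{|\Lambda_k} \neq 0 \ &\Longrightarrow \ w_i + w_j + (d-2) w_k > 0. \label{w2}
\end{align}
As the weights add up to zero, some $k \leq N/2$ satisfies $w_k + w_{N-k} \leq 0$, and then $w_k \leq 0$. By \eqref{w1}, the derivatives $\partial_0 g, \dots, \partial_{N-k} g$ vanish on $\Lambda_k$. The remaining $k$ derivatives have a common zero $P \in \Lambda_k$, which must be a node.

Let $x_m$ be the last non-zero coordinate of $P$. Then $P \in \Lambda_m$ and $w_m \leq w_k \leq 0$. The Hessian $(\partial_i \partial_j g(P))_{i,j \neq m}$ is invertible, so the expansion of its determinant has a non-zero term. Adding the inequalities \eqref{w2} on $\Lambda_m$ for the $N$ factors of this term, we get $\big(N(d-2) - 2\big)\, w_m > 0$. This is impossible, since $N(d-2) \geq 2$.
\end{proof}

\subsection{Computation of the GIT height}
Let $\delta$ be a sufficiently divisible positive integer, and let $I_1, \dots, I_p$ be a basis of the $SL_{N+1}$-invariant homogeneous polynomials of degree $\delta$ on $\C[x_0, \dots, x_N]_d$. Their common zeros are the non-semistable forms. They embed the GIT quotient in $\PP^{p-1}$, and $\cO(1)$ restricts to the $\delta$-th power of its polarization. By definition, $\delta\, \hgt_{GIT}(H_\eta)$ is thus the degree of the pull-back of $\cO(1)$ under the morphism $C \to \PP^{p-1}$ given generically by $[I_1(f) : \dots : I_p(f)]$.

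\begin{proposition}\label{GIT}
We have $\hgt_{GIT}(H_\eta) = h$.
\end{proposition}

\begin{proof}
By invariance and homogeneity, the $I_k(f)$ are global sections of $M^{\otimes \delta} \otimes (\det E^\vee)^{\otimes d\delta/(N+1)}$. They have no common zero by Proposition \ref{ss}. So this line bundle, whose degree is $\delta h$, is the pull-back of $\cO(1)$.
\end{proof}

\section{Comparing the two heights by means of the Jacobian algebra}\label{sec:comp}

\subsection{The sheaves $\cJ_q$ and their degrees}

\subsubsection{}\label{chart}
Near a point of $\Delta$, choose a coordinate $t$ centered at that point and trivializations of $E$ and $M$. Then $f$ becomes a form in $x_0, \dots, x_N$ with coefficients holomorphic in $t$, and we write $H_t$ for the fiber over $t$.

To study a node $P$ of $H_0$, we arrange that $P = [1:0:\dots:0]$ and put $\phi(y,t) := f(1,y_1, \dots, y_N; t)$. At $P$ the Hessian of $\phi$ in $y$ is invertible, and $\partial \phi/\partial t \neq 0$ because $H$ is smooth. So $\phi$ and the $\partial \phi/\partial y_i$ are local coordinates on $\PP(E)$ at $P$. By Euler's identity, it follows that:
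\begin{equation}\label{coords}
\text{on the chart $x_0 = 1$, the functions $\partial_0 f, \dots, \partial_N f$ of $(y,t)$ are local coordinates centered at $P$.}
\end{equation}

\subsubsection{}
For $q \geq 0$ and $0 \leq j \leq N+1$, consider the following vector bundle on $C$, where $S^k = 0$ for $k<0$:
$$\cK_{q,j} := \Lambda^j E \otimes S^{(q+1)d - N - 1 - j(d-1)} E^\vee \otimes \det E^\vee \otimes M^{\otimes (q+1-j)}.$$
Contraction with the fiberwise differential of $f$ makes $\cK_{q,\bullet}$ a complex. Up to a twist by a line bundle, it is a graded piece of the Koszul complex of $\partial_0 f, \dots, \partial_N f$. We put:
$$\cJ_q := \operatorname{Coker}(\cK_{q,1} \lra \cK_{q,0}).$$
Locally, a section of $\cJ_q$ is a form $A$ of degree $(q+1)d-N-1$ with coefficients in $\cO_C$, taken modulo the $\partial_i f$. The classes of the forms that vanish at the points of $\Sigma$ make up a subsheaf $\cJ_q^0 \subset \cJ_q$, of colength at most $|\Sigma|$.

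For $a \in \{1, \dots, d-1\}^N$, put $s(a) := (a_1 + \dots + a_N)/d$. Define:
\begin{equation}\label{def e}
e_q := (N+1) \sum_a \psi\big(q+1-s(a)\big), \qquad \text{where } \psi(y) := \min(1, \max(0,y)).
\end{equation}
We have $\psi(y) + \psi(1-y) = 1$, and the substitution $a_i \mapsto d - a_i$ changes $s(a)$ into $N - s(a)$. Hence:
\begin{equation}\label{sym}
e_q + e_{n-q} = (N+1)(d-1)^N \qquad (0 \leq q \leq n).
\end{equation}
In the next statement, the degree of a coherent sheaf includes the length of its torsion.

\begin{proposition}\label{Koszul}
For $0 \leq q \leq n$, the sheaf $\cJ_q^0$ is torsion-free, and we have:
$$\deg \cJ_q = e_q\, h \qquad \text{and} \qquad \deg \cJ_q + \deg \cJ^0_{n-q} \geq 0.$$
\end{proposition}

\begin{proof}
The total space of $E$ is smooth of dimension $N+2$. In it, the $N+1$ derivatives $\partial_i f$ define a scheme $Z$ of dimension one, whose components are the zero section and the lines corresponding to the points of $\Sigma$. So $Z$ is a local complete intersection. Therefore $\cK_{q,\bullet}$ is a resolution of $\cJ_q$ for every $q \geq 0$, and $Z$ has no embedded points. By \eqref{coords}, $Z$ is reduced away from the zero section. A torsion section of $\cJ_q^0$ thus vanishes in the local ring of $Z$ at every generic point, and must be zero.

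When it is non-zero, $\cK_{q,j}$ has slope $(q+1-j)h$. Its rank is the coefficient of $X^{(q+1)d}$ in the series $\binom{N+1}{j} X^{jd} X^{N+1-j} (1-X)^{-N-1}$. Put:
$$G(X) := \frac{X - X^d}{1-X} = X + \dots + X^{d-1}.$$
On the coefficient of $X^{(q+1)d}$, multiplication by $q+1$ has the same effect as the operator $d^{-1} X\, \partial/\partial X$. So $\sum_j (-1)^j (q+1-j) \operatorname{rk} \cK_{q,j}$ is the coefficient of $X^{(q+1)d}$ in:
$$(N+1)\, G^N \Big( \frac{X G'}{d} + \frac{X^d}{1-X} \Big) = (N+1)\, G^N \sum_{k \geq 0} \psi(k/d)\, X^k .$$
This coefficient is $e_q$, so $\deg \cJ_q = e_q h$ for every $q \geq 0$.

For $q$ large, $\cJ_q$ is the direct image of a line bundle on the reduced scheme $\Sigma$, and $e_q = (N+1)(d-1)^N$. Thus $|\Sigma| = (N+1)(d-1)^N h$. For $0 \leq q \leq n$, equality \eqref{sym} now gives $\deg \cJ_q + \deg \cJ_{n-q} = |\Sigma|$, and the last assertion follows.
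\end{proof}

\subsection{Residues}
Let $\Omega := \sum_i (-1)^i x_i\, \dd x_0 \wedge \dots \wedge \widehat{\dd x_i} \wedge \dots \wedge \dd x_N$. For a smooth fiber $H_t$, the residue is an isomorphism $H^N(\PP^N \smallsetminus H_t, \C) \simeq H^n_{\prim}(H_t, \C)$. For a form $A$ of degree $(q+1)d-N-1$, put:
$$\omega_q(A) := \Res \frac{A\, \Omega}{f^{q+1}}.$$
Griffiths' theorem (\cite{Gri69}, \cite[Theorems 6.5 and 6.10]{Voi03}) says that, for $0 \leq q \leq n$, this class lies in $F^{n-q} H^n_{\prim}(H_t,\C)$, and that $\omega_q$ induces an isomorphism from the part of degree $(q+1)d-N-1$ of $\C[x_0, \dots, x_N]/(\partial_0 f, \dots, \partial_N f)$ onto $F^{n-q}/F^{n-q+1}$.

If $A$ is a local section of $\cK_{q,0}$, then $A\Omega/f^{q+1}$ does not depend on the trivializations of $E$ and $M$, and its periods are holomorphic in $t$. We thus obtain isomorphisms:
\begin{equation}\label{Griffiths}
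\sigma^* \cJ_q \stackrel{\sim}{\lra} \cG_q \quad \text{over } C' \smallsetminus \sigma^{-1}(\Delta).
\end{equation}
The following proposition describes what happens near $\Delta$. Its proof occupies Section \ref{sec:res}.

\begin{proposition}\label{local}
In the notation of \ref{chart}, let $A$ be a form of degree $(q+1)d-N-1$ with coefficients holomorphic near $t=0$. The following assertions hold as $t \to 0$.
\begin{enumerate}[(a)]
\item If $0 \leq q < n/2$, then $\Vert \omega_q(A) \Vert^2 = O(\log (1/|t|))$.
\item If $1 \leq q \leq n$ and $A$ vanishes at every node of $H_0$, then the image of $\omega_q(A)$ in $F^{n-q}/F^{n-q+1}$ has bounded norm.
\item For each node $P$ of $H_0$, there are linear forms $\ell_t$ on $H^n_{\prim}(H_t,\C)$, independent of $q$ and $A$, with the following property. If $0 \leq q < n/2$, then $|t|^{q+1-N/2}\, |\ell_t(\omega_q(A))|$ has a finite limit, which is zero if and only if $A(P) = 0$.
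\end{enumerate}
\end{proposition}

\subsection{Identification of the extended Hodge bundles}

\begin{theorem}\label{th Hodge}
For $0 \leq q < n/2$, the map \eqref{Griffiths} extends to an isomorphism $\sigma^* \cJ_q \simeq \cG_q$ over $C'$. In particular, $\deg \cG_q = (\deg \sigma)\, e_q\, h$.
\end{theorem}

\begin{proof}
Let $q < n/2$. By Proposition \ref{local}(a) and Proposition \ref{extension}, the pull-backs of the classes $\omega_q(A)$ extend to sections of $\cV$, hence of its subbundle $\cF^{n-q}$. Proposition \ref{local}(b) applies to the index $n-q$. So the maps \eqref{Griffiths} extend to morphisms over $C'$:
\begin{equation}\label{two maps}
\sigma^* \cJ_q \lra \cG_q \qquad \text{and} \qquad \sigma^* \cJ^0_{n-q} \lra \cG_{n-q}.
\end{equation}
We argue by induction, and assume the theorem for all indices $j < q$.

\emph{The sheaf $\cJ_q$ is torsion-free.} This is clear outside $\Delta$. Let $A$ represent a torsion germ at a point of $\Delta$. Its image in $\cG_q$ is zero, so $\omega_q(A)$ is a section of $\cF^{n-q+1}$ near a point of $C'$ above $t=0$. By the induction hypothesis, $\cF^{n-q+1}$ is generated there over $\cO_{C'}$ by classes $\omega_j(B)$ with $j < q$. (For $q=0$ it is zero.) Let $P$ be a node of $H_0$. Proposition \ref{local}(c), applied to these generators, gives:
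$$\ell_t(\omega_q(A)) = O(|t|^{N/2-q}).$$
Applied to $A$ itself, it then gives $A(P) = 0$. So the class of $A$ lies in $\cJ_q^0$, and it is zero by Proposition \ref{Koszul}.

\emph{Comparison of degrees.} Both maps \eqref{two maps} are now morphisms of vector bundles that are generically isomorphisms. The total number of zeros of their determinants is:
$$(\deg \cG_q + \deg \cG_{n-q}) - (\deg \sigma)\,(\deg \cJ_q + \deg \cJ^0_{n-q}).$$
By \eqref{dual} and Proposition \ref{Koszul}, this number is at most zero. Both maps are therefore isomorphisms.
\end{proof}

\subsection{The constant $F_{stab}(d,N)$}
By \eqref{half}, Theorem \ref{th Hodge} and Proposition \ref{GIT}, equality \eqref{eq main} holds with the constant:
$$c := \sum_{0 \leq q < n/2} (n-2q)\, e_q$$
in place of $F_{stab}(d,N)$. It remains to evaluate $c$.

Let $\epsilon \in \{0,1\}$ be the remainder of $N$ modulo $2$. Since $\sum_{0 \leq q < n/2} (n-2q) = (N^2-\epsilon)/4$, equality \eqref{sym} gives:
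$$2c = \sum_{q=0}^n (n-2q)\, e_q + (N+1)(d-1)^N\, \frac{N^2-\epsilon}{4}.$$
For a real number $s \in [0,N]$ with fractional part $\{s\}$, we have:
$$\sum_{q=0}^n (n-2q)\, \psi(q+1-s) = s^2 - Ns + \{s\}(1-\{s\}).$$
Indeed both sides are continuous, vanish at $s = N$, and have derivative $2k-n$ on each interval $(k,k+1)$. By \eqref{def e}, it follows that:
$$c = \frac{N+1}{2} \sum_a \Big[ \big(s(a) - N/2\big)^2 + \{s(a)\}\big(1-\{s(a)\}\big) - \frac{\epsilon}{4} \Big].$$

The uniform distribution on $\{1, \dots, d-1\}$ has mean $d/2$ and variance $d(d-2)/12$. Hence:
$$\sum_a \big(s(a) - N/2\big)^2 = (d-1)^N\, \frac{N(d-2)}{12d}.$$
The polynomial $G$ takes the value $-1$ at every $d$-th root of unity other than $1$. So $a_1 + \dots + a_N$ falls in each non-zero class modulo $d$ exactly $((d-1)^N - (-1)^N)/d$ times. As $\sum_{k=1}^{d-1} k(d-k) = d(d^2-1)/6$, we get:
$$\sum_a \{s(a)\}\big(1-\{s(a)\}\big) = \big((d-1)^N - (-1)^N\big)\, \frac{d^2-1}{6d^2}.$$
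Altogether:
$$c = \frac{N+1}{24d^2} \Big[ (d-1)^N \big(d^2N + (2-3\epsilon)d^2 - 2dN - 2\big) - 2(-1)^N (d^2-1) \Big] = F_{stab}(d,N).$$
This proves Theorem \ref{main}, subject to Proposition \ref{local}.

\section{Residue forms near a nodal fiber}\label{sec:res}

We now prove Proposition \ref{local}. Here $t$ is a parameter: the operators $\dd$ and $\dbar$ act on the fiber variables only.

\subsection{An explicit representative of $\omega_q(A)$}
Consider the following $C^\infty$ vector field of type $(1,0)$:
$$\xi := r^{-2} \sum_{i=0}^N \overline{\partial_i f}\; \frac{\partial}{\partial x_i}, \qquad \text{where } r^2 := \sum_{i=0}^N |\partial_i f|^2 .$$
It is defined where $r \neq 0$, in particular on $\C^{N+1} \smallsetminus \{0\}$ for small $t \neq 0$. Let $\iota$ denote contraction with $\xi$, so that $\iota^2 = 0$ and $\iota\, \dd f = 1$. The field $f\xi$ is invariant under $\C^*$, and therefore descends to $\PP^N$. We restrict forms on $\C^{N+1} \smallsetminus \{0\}$ to $H_t$ through the charts $x_i = 1$.

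\begin{proposition}\label{rep}
For small $t \neq 0$, the formula:
\begin{equation}\label{rho}
\rho_t := \frac{1}{q!}\, (\iota\, \dd)^q\, \iota (A\Omega)_{|H_t}
\end{equation}
defines a closed form on $H_t$ that represents $\omega_q(A)$.
\end{proposition}

\begin{proof}
Consider a closed form on $\PP^N \smallsetminus H_t$ whose pull-back is $\beta/f^{m+1}$, with $\beta$ smooth on $\C^{N+1} \smallsetminus \{0\}$. Closedness means that $f\, \dd\beta = (m+1)\, \dd f \wedge \beta$. Applying $\iota$, we get:
\begin{equation}\label{beta}
\beta = \dd f \wedge \iota\beta + \frac{f}{m+1}\, \iota\, \dd\beta .
\end{equation}
If $m \geq 1$, this yields:
$$\frac{\beta}{f^{m+1}} + \frac{1}{m}\, \dd \Big( \frac{\iota\beta}{f^m} \Big) = \frac{\beta'}{f^m}, \qquad \text{where } \beta' := \frac{\dd\, \iota\beta}{m} + \frac{\iota\, \dd\beta}{m+1}.$$
The form $\iota\beta/f^m$ is the contraction of $\beta/f^{m+1}$ with $f\xi$, so it comes from $\PP^N \smallsetminus H_t$. Hence so does $\beta'/f^m$, and it is cohomologous there to $\beta/f^{m+1}$. Moreover $\iota\beta' = m^{-1} (\iota\, \dd)\, \iota\beta$.

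Start with $\beta = A\Omega$ and $m = q$. After $q$ steps we reach a cohomologous form $\beta_0/f$, with $\iota\beta_0 = (q!)^{-1} (\iota\, \dd)^q \iota(A\Omega)$. By \eqref{beta} with $m=0$, it equals $(\dd f/f) \wedge \iota\beta_0$ plus a smooth form. So $\iota\beta_{0|H_t}$ is its residue form in the sense of Leray \cite{Ler59}, which is independent of the chart, is closed, and represents the residue class.
\end{proof}

Outside any fixed neighborhood of the nodes of $H_0$, the forms $\rho_t$ are bounded uniformly for small $t$. The Fubini--Study volume of $H_t$ is constant. So it is enough to estimate $L^2$ norms near each node $P$, in the chart of \ref{chart}, where we may use the Euclidean metric.

\subsection{The logarithmic bound: proof of (a)}
Near $P$, the derivatives of order $k$ of the coefficients of $\xi$ are $O(r^{-1-k})$. Formula \eqref{rho} involves $q+1$ such coefficients and $q$ differentiations, so $|\rho_t| = O(r^{-2q-1})$. By \eqref{coords}, $r$ is comparable to $|y| + |t|$. Since $2q+1 \leq n$, we obtain:
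$$|\rho_t|^2 = O\big((|y|+|t|)^{-2n}\big).$$
The volume of $H_t \cap \{|y| \leq R\}$ is $O(R^{2n})$, uniformly in $t$. Indeed, by Wirtinger's formula, it is the sum of the volumes of its projections to the coordinate hyperplanes, counted with multiplicity, and this multiplicity is at most $d$ almost everywhere.

Consequently the ball $|y| \leq |t|$, and each shell $2^k |t| \leq |y| \leq 2^{k+1}|t|$, contribute $O(1)$ to the integral of $|\rho_t|^2$. Only $O(\log(1/|t|))$ shells are needed to cover a fixed neighborhood of $P$. Assertion (a) now follows from \ref{norms}(i).

\subsection{Forms vanishing at the nodes: proof of (b)}
The component of $\rho_t$ of type $(n-q,q)$ is:
$$\rho_t^{n-q,q} = \frac{1}{q!}\, (\iota\, \dbar)^q\, \iota (A\Omega)_{|H_t}.$$
Since $A(P) = 0$, it follows from \eqref{coords} and homogeneity that $A = \sum_i B_i\, \partial_i f$, with $B_i$ holomorphic in $(x,t)$ near $x = (1,0,\dots,0)$, $t=0$. By Euler's identity, $\dd f \wedge \Omega$ is divisible by $f$. Contracting it with $\sum_i B_i\, \partial/\partial x_i$, we get:
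$$A\Omega = \dd f \wedge \theta + f\theta',$$
with $\theta$ and $\theta'$ holomorphic. The operator $(\iota\, \dbar)^q \iota$ commutes with multiplication by $f$, so the second term contributes nothing on $H_t$.

Put $\gamma_k := (\iota\, \dbar)^k \iota\theta$. We have $\iota(\dd f \wedge \theta) = \theta - \dd f \wedge \gamma_0$, and by induction:
$$(\iota\, \dbar)^k\, \iota(\dd f \wedge \theta) = \dbar\gamma_{k-1} - \dd f \wedge \gamma_k \qquad (k \geq 1).$$
As $\dd f$ restricts to zero on $H_t$, we find that $q!\, \rho_t^{n-q,q} = \dbar\gamma_{q-1}$ on $H_t$ near $P$.

Let $\chi(y)$ be a cut-off function with small support, equal to $1$ near $y=0$. For each node, subtract from $\rho_t^{n-q,q}$ the restriction of $\dbar(\chi\gamma_{q-1})/q!$ to $H_t$. The resulting form vanishes on a fixed neighborhood of the nodes, and is uniformly bounded elsewhere. Assertion (b) follows from \ref{norms}(ii).

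\subsection{The period along a vanishing cycle: proof of (c)}
By the holomorphic Morse lemma with a parameter, there are coordinates $(z,t)$ centered at $P$ in which:
$$\phi = z_1^2 + \dots + z_N^2 - \tau(t).$$
The function $\tau$ has a simple zero at $0$, because $\partial\phi/\partial t \neq 0$ at $P$. On the chart, $A\Omega = \alpha(z,t)\, \dd z_1 \wedge \dots \wedge \dd z_N$, where $\alpha$ is holomorphic and $\alpha(0,0) = 0$ if and only if $A(P) = 0$.

For each small $t \neq 0$, choose a branch of $\sqrt{w}$ on the disk $|w - \tau(t)| \leq |\tau(t)|/2$. Let $w$ run over the boundary of this disk, and $\zeta$ over the unit sphere $S^{N-1} \subset \R^N$. The points $z = \sqrt{w}\, \zeta$ then describe an $N$-cycle in $\PP^N \smallsetminus H_t$, which is a tube around the vanishing cycle. Integration over it defines a linear form $\ell_t$ on $H^N(\PP^N \smallsetminus H_t, \C) \simeq H^n_{\prim}(H_t,\C)$.

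On this cycle, $\phi = w - \tau(t)$ and $\dd z_1 \wedge \dots \wedge \dd z_N = \frac12 w^{N/2-1}\, \dd w \wedge \mathrm{vol}(\zeta)$, where $\mathrm{vol}$ is the volume form of the sphere. The integral:
$$b(w,t) := \int_{S^{N-1}} \alpha(\sqrt{w}\, \zeta, t)\, \mathrm{vol}(\zeta)$$
is even in $\sqrt{w}$, hence holomorphic in $(w,t)$ near $(0,0)$. Its value at $(0,0)$ is $\alpha(0,0)$ times the volume of the sphere. Cauchy's formula gives:
$$\ell_t(\omega_q(A)) = \frac12 \oint \frac{w^{N/2-1}\, b(w,t)}{(w-\tau(t))^{q+1}}\, \dd w
= \pi i\; \tau(t)^{N/2-1-q} \left[ \binom{N/2-1}{q}\, b(0,0) + O(|t|) \right].$$
The condition $q < n/2$ means that $q \leq N/2-1$, so the binomial coefficient is not zero. This proves (c), and completes the proofs of Proposition \ref{local} and Theorem \ref{main}.

\end{document}
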